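# An elementary approach to the generalized finite difference Bäcklund algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Cariñena, Fernández and Ramos that relates solutions of three different Riccati equations. In suitable variables its hypothesis and its conclusion are one equation written with opposite signs. The proof uses only the product rule and the square of a binomial. The same two identities give the version for Schrödinger equations, including at the nodes of the wave functions, and determine the corresponding curves in $SL(2,\mathbb R)$.

## 1. Introduction

The Darboux transformation [1] is a standard means of producing one solvable Schrödinger equation from another. On logarithmic derivatives of wave functions it acts by an algebraic formula, the finite difference Bäcklund algorithm [2, 3]. The main theorem of Cariñena, Fernández and Ramos [4, Section 5] replaces the difference of energies in that formula by a function $1/\gamma^2(x)$. It asserts that if

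$$w'+w^2=V-\epsilon, \tag{1}$$

$$v'+v^2=V+\frac1{\gamma^2}-\epsilon, \tag{2}$$

then

$$\overline w=-v-\frac{1/\gamma^2}{w-v}+\frac{\gamma'}{\gamma} \tag{3}$$

satisfies

$$\overline w'+\overline w^2=\overline V-\epsilon,\qquad 
\overline V=V-2\Big(\frac{\gamma'}{\gamma}\,v+v'\Big)+\frac{\gamma''}{\gamma}. \tag{4}$$

The proof in [4] starts from the action of $SL(2,\mathbb R)$-valued curves on the coefficients of a Riccati equation, and solves a nonlinear differential system for the four matrix entries. That approach was extended to $GL(2,\mathbb R)$ in [5].

Other routes pass through linear equations in which the energy is multiplied by a weight, here $1/\gamma^2$. Suzko [6] had obtained the linear form of the transformation by differentiating a Wronskian ansatz twice. Sparenberg, Baye and Leeb [7] treat such transformations by factorization. The linear form is also a case of the factorization of general second-order operators described by Gómez-Ullate, Kamran and Milson [8, Section 2.2], which reduces to Darboux's by a change of variable and of gauge.

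Our proof needs neither the group action nor the linear equations. It measures $w$ from $v$, measures $\overline w$ from $u=\gamma'/\gamma-v$, and uses the fact that the product of these two differences is $1/\gamma^2$.

Both ingredients have precedents. The function $u$ is the logarithmic derivative of the auxiliary solution in [6]. Inverting a Riccati variable is the idea behind the classical reciprocity principle of Sturm–Liouville theory, and Humi [9] studies it in connection with Darboux transformations. The contribution here is the resulting short proof, and no novelty is claimed for the transformation.

Section 2 fixes the notation, and Section 3 contains the whole proof of the main theorem. Sections 4 and 5 deduce from it the Schrödinger version and the description of the group elements. Section 6 works out an example, and Section 7 compares the argument with the earlier ones.

## 2. Riccati and Schrödinger equations

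All functions are defined on an open interval, and $\epsilon$ is a constant. We abbreviate

$$R(f)=f'+f^2 .$$

If $\phi'=f\phi$ with $f$ differentiable, then $\phi''=R(f)\phi$. Thus, where $\phi\neq0$, the equation $-\phi''+(V-\epsilon)\phi=0$ is equivalent to $R(\phi'/\phi)=V-\epsilon$. This correspondence is not used until Section 4.

## 3. Two identities and the generalized algorithm

Let $w$ and $v$ solve (1) and (2), where $\gamma$ is twice differentiable and neither $\gamma$ nor $v-w$ vanishes. Put

$$u=\frac{\gamma'}{\gamma}-v,\qquad p=v-w,\qquad q=\frac1{\gamma^2p},$$

so that $w=v-p$ and $\overline w=u+q$. Expanding the two squares gives

$$R(v)-R(w)-pq=p\,\Big[\frac{p'}{p}+2v-p-q\Big], \tag{5}$$

$$R(\overline w)-R(u)+pq=q\,\Big[\frac{q'}{q}+2u+p+q\Big]. \tag{6}$$

*The two brackets are opposite.* Indeed, their sum is $p'/p+q'/q+2\gamma'/\gamma$, which is the logarithmic derivative of $\gamma^2pq=1$.

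By (1) and (2), the left side of (5) is zero. Hence so is the left side of (6). Adding these two equalities and using $u+v=\gamma'/\gamma$, we obtain

$$R(\overline w)-R(w)=R(u)-R(v)=(u-v)'+\frac{\gamma'}{\gamma}(u-v)=\frac{(\gamma(u-v))'}{\gamma}=\frac{(\gamma'-2\gamma v)'}{\gamma}. \tag{7}$$

The last expression is $\overline V-V$, so (7) is (4). This completes the proof of the main theorem.

**Theorem 1** (Cariñena, Fernández and Ramos [4]). *Let $V$ be any function, $\epsilon$ a constant, and $\gamma$ a twice differentiable function without zeros. If $w$ and $v$ solve (1) and (2), and $w-v$ has no zeros, then the function $\overline w$ given by (3) solves (4).*

The second derivative of $\gamma$ is already required for (4) to make sense, so it is not an additional hypothesis.

**Corollary** (finite difference Bäcklund algorithm [2, 3]). *Let $R(w_k)=V-\epsilon_k$ and $R(w_l)=V-\epsilon_l$, with $\epsilon_k<\epsilon_l$. Wherever $w_k\ne w_l$,*

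$$R\Big(-w_k-\frac{\epsilon_k-\epsilon_l}{w_k-w_l}\Big)=V-2w_k'-\epsilon_l .$$

*Proof.* Apply Theorem 1 with $v=w_k$, $w=w_l$, $\epsilon=\epsilon_l$ and the constant $\gamma=(\epsilon_l-\epsilon_k)^{-1/2}$. ∎

The argument needs only that $\gamma^2pq$ be a nonzero constant. One may therefore replace $1/\gamma^2$ by $c/\gamma^2$ in (2) and (3), with $c\neq0$ of either sign, and (4) is unchanged.

## 4. Solutions of three related Schrödinger equations

From now on $V$ is continuous, so that initial value problems can be solved. (The coefficients in [4] are taken to be smooth.) As in [4], we work on an interval where the intermediate solution has no zeros, so that the transformation is defined. The initial and final solutions may have zeros.

**Theorem 2.** *Let $\gamma$ be twice differentiable and without zeros. Suppose that*

$$-\phi''+(V-\epsilon)\phi=0,\qquad -\phi_v''+\Big(V+\frac1{\gamma^2}-\epsilon\Big)\phi_v=0,$$

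*where $\phi_v$ has no zeros, and put $v=\phi_v'/\phi_v$. Then $A\phi=\gamma(v\phi-\phi')$ satisfies*

$$-(A\phi)''+(\overline V-\epsilon)A\phi=0, \tag{8}$$

*with $\overline V$ as in (4).*

*Proof.* Fix $x_0$, and suppose first that $\phi$ and $A\phi$ are both nonzero there. Near $x_0$ the functions $w=\phi'/\phi$ and $v$ solve (1) and (2). Moreover $A\phi=\gamma p\phi$, so $p\neq0$. Since the bracket in (5) vanishes,

$$\frac{(A\phi)'}{A\phi}=\frac{\gamma'}{\gamma}+\frac{p'}{p}+w=(u+v)+(p+q-2v)+(v-p)=\overline w .$$

Theorem 1 now gives (8) near $x_0$.

For general $\phi$, let $\chi$ solve the same equation as $\phi$, with $\chi(x_0)=1$ and $\chi'(x_0)=v(x_0)-1$. Then $A\chi(x_0)=\gamma(x_0)\ne0$. The first case therefore applies to $\chi$, and also to $\phi+c\chi$ for a sufficiently large constant $c$. By linearity, (8) holds for $\phi$ near $x_0$. ∎

## 5. Curves in $SL(2,\mathbb R)$ that preserve the form of the equation

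The derivation in [4] also shows that the transformations (3) are the only ones of their kind. This too can be read from (5) and (6).

**Proposition.** *Let*

$$C=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}$$

*be a differentiable curve in $SL(2,\mathbb R)$ whose entry $\gamma$ has no zeros, and put $u=\alpha/\gamma$, $v=-\delta/\gamma$. The following are equivalent.*

*(i) There is a function $U$ such that, for every local solution $w$ of (1), the function $\overline w=(\alpha w+\beta)/(\gamma w+\delta)$ satisfies $R(\overline w)=U$ wherever it is finite.*

*(ii) The function $v$ solves (2), and $u+v=\gamma'/\gamma$.*

*In that case $\overline w$ is given by (3), and $U=\overline V-\epsilon$.*

*Proof.* Since $\det C=1$, we have $\overline w=u+q$, where $p=v-w$ and $q=1/(\gamma^2p)$. If (ii) holds, then $\gamma'=\gamma(u+v)$ is differentiable and $\overline w$ is (3). Theorem 1 gives (i) with $U=\overline V-\epsilon$.

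Conversely, assume (i). The expansions (5) and (6) hold for arbitrary $u$ and $v$. Dividing them by $p$ and $q$, respectively, and adding gives

$$\Big(R(v)-V+\epsilon-\frac1{\gamma^{2}}\Big)\frac1p+\gamma^2\Big(U-R(u)+\frac1{\gamma^{2}}\Big)p=2\Big(u+v-\frac{\gamma'}{\gamma}\Big).$$

At any given point, $p$ takes every nonzero value as the initial value of $w$ varies, while the three coefficients do not depend on $w$. Since $1/p$, $p$ and $1$ are linearly independent functions of $p$, all three coefficients vanish. This gives (ii). ∎

## 6. An illustrative example

We recover the oscillator-like potential of [4, Section 7], writing $m$ for the parameter $l+1$ used there. For $x>0$, $b>0$ and $m<0$, put $Q=bx^2-2m>0$, and take $\epsilon=0$ and

$$v=\frac mx-\frac{bx}{2}=-\frac{Q}{2x},\qquad w=v+\frac1x,\qquad V=R(w)=\frac{b^2x^2}{4}+\frac{m(m+1)}{x^2}-b\Big(m+\frac32\Big).$$

Here $p=-1/x=p'/p$, so the bracket in (5) vanishes exactly when $q=2v$. Then $1/\gamma^2=pq=Q/x^2$, and we choose $\gamma=x/\sqrt Q$. Since $\gamma'-2\gamma v=Q^{1/2}-2mQ^{-3/2}$, formula (7) gives

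$$\overline V=V+b+\frac{6bm}{Q^2}.$$

Finally, $\overline w=u+q=\gamma'/\gamma+v$ is the logarithmic derivative of $x^{m+1}e^{-bx^2/4}/\sqrt Q$. This function therefore solves the Schrödinger equation with potential $\overline V$ at zero energy.

## 7. Conclusions

The main theorem of [4] follows from the fact that the brackets in (5) and (6) are opposite. The theorem is a local differential identity, so all its proofs ultimately rearrange the same algebra. They differ in what must be set up and computed along the way.

Compared with [4], the present proof dispenses with the transformation law for the three Riccati coefficients, and with the elimination among four nonlinear equations for the matrix entries.

To reach Theorem 1 by the Wronskian or factorization methods [6, 7, 8], one integrates to obtain wave functions, verifies a second-order identity, and then identifies the logarithmic derivative of the new wave function with (3). Section 3 performs none of these steps. It retains only the evaluation (7) of the new potential, which those methods also require.

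Direct substitution of (3) into (4) requires differentiating and squaring a three-term expression, and then cancelling fractions by means of (1) and (2). In the variables $p$ and $q$, those cancellations reduce to the single relation $(\gamma^2pq)'=0$.
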